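\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Dil}{Dil}

\begin{document}
\title{Simple wavelet sets for integer dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wavelet set is simple if it is a finite union of convex sets. Merrill conjectured that an expansive matrix with determinant different from $\pm2$ has a simple wavelet set if and only if one of its powers is scalar. We show that this condition is sufficient for all rational matrices and that it is not necessary in any dimension $d\ge2$. For integer matrices we prove the conjecture when the characteristic polynomial is irreducible, and we determine the possible orders of simple wavelet sets up to finitely many exceptions.
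\end{abstract}

\maketitle

\section{Introduction}

Wavelet sets, the frequency supports of minimally supported frequency (MSF) wavelets, are sets which tile $\R^d$ both by translations and by dilations. Dai, Larson, and Speegle \cite{DLS} proved that they exist for every expansive matrix, and Bownik and Speegle \cite{BS} characterized all dilations which admit them. The early planar examples for dilation by $2$, such as those of Soardi and Weiland \cite{SW} and of Baggett, Medina, and Merrill \cite{BMM}, have infinitely many pieces. Benedetto and Sumetkijakan \cite{BSu} showed that a dyadic wavelet set in $\R^d$ is never a union of $d$ convex sets. Gabardo and Yu \cite{GY} then found a planar one which is a finite union of polygons.

Merrill called finite unions of convex sets \emph{simple} and studied simple wavelet sets systematically. She constructed them for all scalar dilations of the plane \cite{M1}, and found planar matrices which have none \cite{M2}. In \cite{M3} she constructed them in $\R^d$ for every matrix which has a scalar power and whose singular values exceed $\sqrt d$. To our knowledge this is the most general existence result so far. In the same paper she conjectured that, when $|\det A|\ne2$, an expansive matrix $A$ has a simple wavelet set if and only if some power of $A$ is scalar.

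The general constructions of wavelet sets proceed by infinitely many corrections, and the difficulty is to make such a process stop. Our starting point is the construction of an MSF multiresolution analysis on a compact abelian group by Bownik and Jahan \cite[Theorem 4.5]{BJ}. They build nested sets of frequencies by filling each vacant coset with its earliest available representative. We apply this rule to the cosets of $\Z^d$ in $\R^d$, but we let each coset hold as many points as a given dimension function prescribes. Realizing a dimension function by an infinite iteration goes back to \cite{BMM, BRS}. The new point is that, for a dimension function which is constant on polytopes and positive on a suitable set, all cosets are full after finitely many steps. This reduces the geometric problem to a linear equation for the periodization operator of \cite{BJ}.

Our first main result settles Merrill's conjecture in the negative. In each dimension $d\ge3$ there is an integer matrix with determinant $\pm4$ and no scalar power which has a wavelet set made of two parallelepipeds. In the plane there is such a matrix with rational entries and determinant $6$. On the other hand, the ``if'' part of the conjecture is true for every rational matrix, with no assumption on singular values.

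Our second main result describes, for an expansive integer matrix $A$, the numbers $L$ for which there is a simple wavelet set of order $L$, that is, with $L$ generators. If a power of $A$ is scalar, then every $L$ occurs. If a power of $A$ is diagonalizable over $\Q$, then all sufficiently large $L$ occur. In all other cases exactly the multiples of $|\det A|-1$ occur. In particular, every expansive integer matrix with determinant $\pm 2$ has a simple wavelet set, and the conjecture is true for all integer matrices with irreducible characteristic polynomial. We do not decide which small orders, including $L=1$, occur in the second case. Nor do we decide the ``if'' part for matrices with irrational entries.

Section~2 contains the definitions, the passage from a simple wavelet set to its dimension function, and the counterexamples. In Section~3 we determine when the consistency equation has a solution which is constant on polytopes. In Section~4 we turn solutions into wavelet sets, treat rational matrices with a scalar power, and deduce the description of the orders.

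\section{Preliminaries}

All sets are measurable, and we identify sets or functions which agree almost everywhere. Let $\N=\{1,2,\ldots\}$. Our {\bf standing assumptions} are:
\begin{itemize}
\item $A$ is an expansive $d\times d$ matrix, that is, all of its eigenvalues have modulus greater than $1$,
\item $B=A^T$ and $q=|\det A|$,
\item the entries of $A$ are integers, unless we say otherwise.
\end{itemize}
Since $B$ is expansive, we can fix a norm on $\R^d$ and $\theta<1$ such that $\|B^{-1}\xi\|\le\theta\|\xi\|$. For a discrete subgroup $\Lambda$ and a function $F$ we write
\[
\Per_\Lambda F(\xi)=\sum_{k\in\Lambda}F(\xi+k),\qquad \Dil F(\xi)=\sum_{j\in\Z}F(B^j\xi),
\]
and we omit the subscript when $\Lambda=\Z^d$.

\begin{definition}
Let $A$ be a real expansive matrix. A set $W=W_1\cup\dots\cup W_L$ is a \emph{wavelet set of order $L$} if
\[
\Per\one_{W_l}=1\quad\text{for }l=1,\dots,L,\qquad\text{and}\qquad\sum_{l=1}^L\Dil\one_{W_l}=1.
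\]
It is \emph{simple} if each $W_l$ is a finite union of convex sets. When the order is not mentioned, it is $1$. We denote by $\cO(A)$ the set of orders of simple wavelet sets for $A$.
\end{definition}

These tiling conditions say that the functions $q^{j/2}\psi_l(A^jx-k)$, where $j\in\Z$, $k\in\Z^d$, and $\widehat\psi_l=\one_{W_l}$, form an orthonormal basis of $L^2(\R^d)$. We will often use the following observation. If $\Omega$ is a bounded neighborhood of $0$ and $\Omega\subset B\Omega$, then the sets $B^j\Omega$ increase from $\{0\}$ to $\R^d$, and hence
\begin{equation}\label{annulus}
\Dil\one_{B\Omega\setminus\Omega}=1.
\end{equation}

\begin{definition}
A \emph{polytope} is the convex hull of a finite set, assumed to have nonempty interior. A function is \emph{polytopal} if it is a finite linear combination, with integer coefficients, of indicator functions of polytopes. A set is \emph{polytopal} if it is a finite union of polytopes. A \emph{periodic polytopal function} is a function $\Per_\Lambda F$ with $F$ polytopal.
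\end{definition}

Note that polytopal functions are integer-valued. Finite unions, intersections, and differences of polytopal sets are polytopal.

\begin{definition}
Suppose that $B\Lambda\subset\Lambda$. For a $\Lambda$-periodic function $f$ define
\[
\cL f(\xi)=\sum_{k\in\Lambda/B\Lambda}f(B^{-1}(\xi+k)).
\]
\end{definition}

For $\Lambda=\Z^d$ this is the periodization operator \cite[Definition 2.5]{BJ} of the epimorphism of $\R^d/\Z^d$ induced by $B$, and $\cL1=q$. In general, $\cL^n$ is the operator associated with $B^n$, and
\begin{equation}\label{LPer}
\cL\Per_\Lambda F=\Per_\Lambda(F\circ B^{-1}).
\end{equation}

\begin{lemma}\label{convex}
If $W$ is a finite union of convex sets and $\Per\one_W=1$, then $W$ is polytopal.
\end{lemma}

\begin{proof}
After discarding null sets, $W$ is a union of convex sets $C_1,\dots,C_n$ with nonempty interiors. They have finite measure, so they lie in a closed cube $K$. Consider the finitely many triples $(i,j,k)$ such that $k\in\Z^d\setminus\{0\}$ and $K\cap(K+k)\ne\emptyset$. For each of them $C_i$ and $C_j+k$ have disjoint interiors, so we can choose a separating hyperplane. It gives a half-space containing $C_i$ and, after translation by $-k$, a half-space containing $C_j$.

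Let $P_i$ be the intersection of $K$ with all half-spaces assigned to $C_i$. Then $P_i$ and $P_j+k$ have disjoint interiors for all $i,j$ and all $k\ne0$. Hence $\bigcup_iP_i$ has measure at most $1$. Since it contains $W$, it equals $W$.
\end{proof}

The function $D$ below is the dimension function of $W$, and \eqref{cons} is the consistency equation of \cite{BMM}. Some care is needed because a simple wavelet set is allowed to touch the origin.

\begin{proposition}\label{dimfun}
Let $W$ be a simple wavelet set of order $L$. Then $\Omega=\bigcup_{j\ge1}B^{-j}W$ is polytopal, and $D=\Per\one_\Omega$ satisfies
\begin{equation}\label{cons}
\cL D=D+L.
\end{equation}
\end{proposition}

\begin{proof}
Since $B\Omega$ is the disjoint union of $\Omega$ and $W$, the equation follows from \eqref{LPer}.

By Lemma \ref{convex} the set $W$ is polytopal. Hence there are a ball $O$ centered at $0$ and a cone $C$, possibly empty, such that $W\cap O=C\cap O$. For $j\ge0$ we have $B^{-j}O\subset O$, so $B^jW\cap O=B^jC\cap O$. The dilates of $W$ tile $\R^d$. Therefore $\Omega$ coincides in $O$ with the cone $C'=\R^d\setminus\bigcup_{j\ge0}B^jC$.

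Let $K\subset O$ be a cube centered at $0$. Only finitely many of the sets $B^{-j}W$, $j\ge1$, are not contained in $\frac12K$. Thus $\Omega\setminus\frac12K$ is polytopal. By Fubini's theorem, for almost every $t\in(\frac12,1)$ the intersection of $C'$ with the boundary of $tK$ is a finite union of $(d-1)$-dimensional polytopes, up to a set of surface measure zero. The set $\Omega\cap K=C'\cap K$ is the part in $K$ of the cone over this intersection, so it is polytopal as well.
\end{proof}

The following conjecture is stated in the introduction of \cite{M3}.

\begin{conjecture}[Merrill]\label{conj}
A real expansive matrix $A$ with $|\det A|\ne2$ has a simple wavelet set if and only if $A^p$ is a scalar matrix for some $p\in\N$.
\end{conjecture}

Our counterexamples are notched boxes, a shape which Merrill \cite{M3} used for negative scalar dilations.

\begin{theorem}\label{counter}
For every $d\ge2$ there is an expansive $d\times d$ matrix which has no scalar power and has a wavelet set equal to a union of two parallelepipeds. For $d\ge3$ it can be taken to be an integer matrix with determinant $\pm4$, and for $d=2$ a rational matrix with determinant $6$.
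\end{theorem}

\begin{proof}
Suppose that $W$ tiles by the powers of a matrix $B_0$ and by a lattice $\Gamma=M\Z^d$. Then $M^{-1}W$ is a wavelet set for $A=(M^{-1}B_0M)^T$, and $A$ has integer entries if $B_0\Gamma\subset\Gamma$.

Let $d\ge3$, and define $B_0$ on the standard basis by
\[
B_0e_1=-2e_1,\qquad B_0e_i=e_{i+1}\quad(2\le i<d),\qquad B_0e_d=-2e_2.
\]
Its characteristic polynomial is $(x+2)(x^{d-1}+2)$. So its eigenvalues have the two different moduli $2$ and $2^{1/(d-1)}$, and no power of $B_0$ is scalar. For $R=[-\frac13,\frac23]^d$ we have
\[
B_0R=[-\tfrac43,\tfrac23]^2\times[-\tfrac13,\tfrac23]^{d-2}.
\]
By \eqref{annulus} the set
\[
W=B_0R\setminus R=(R-e_1)\cup(R-e_2)\cup(R-e_1-e_2)
\]
tiles by the powers of $B_0$. It is a union of two boxes. Let $\ell(k)=k_1-k_2-\dots-k_d$ and $\Gamma=\{k\in\Z^d:\ell(k)\equiv0\bmod3\}$. The values of $\ell$ at $-e_1$, $-e_2$, $-e_1-e_2$ are $-1$, $1$, $0$, so $W$ tiles by $\Gamma$. Finally, $\ell(B_0k)\equiv\ell(k)\bmod3$, so $B_0\Gamma\subset\Gamma$.

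For $d=2$ take $B_0=\operatorname{diag}(-2,-3)$ and $R=[-\frac13,\frac23]\times[-\frac14,\frac34]$. Then $W=B_0R\setminus R$ is the union of the squares $R-(i,j)$ with $0\le i\le1$, $0\le j\le2$, and $(i,j)\ne(0,0)$. For these pairs $i+2j$ takes the values $1,\dots,5$. Hence $W$ tiles by $\Gamma=\{k\in\Z^2:k_1+2k_2\equiv0\bmod5\}$.
\end{proof}

For instance, the basis $(1,1,0)$, $(1,0,1)$, $(3,0,0)$ of $\Gamma$ for $d=3$, and the basis $(2,-1)$, $(1,-3)$ for $d=2$, give the matrices
\[
A=\begin{bmatrix}0&1&-1\\-2&0&0\\0&0&-2\end{bmatrix}
\qquad\text{and}\qquad
A=\frac15\begin{bmatrix}-9&-2\\3&-16\end{bmatrix}.
\]

Our results leave the following questions unanswered.

\begin{problem}
Does every expansive integer matrix with a power that is diagonalizable over $\Q$, for example $\operatorname{diag}(2,3)$, have a simple wavelet set of order $1$? Does every real expansive matrix with a scalar power have one?
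\end{problem}

\section{Polytopal solutions of the consistency equation}

In this section we solve \eqref{cons} without asking that $D$ be nonnegative. The answer depends only on an arithmetic property of $A$.

\begin{theorem}\label{solve}
Let $L\in\N$. The equation $\cL D=D+L$ has a $\Z^d$-periodic polytopal solution if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $q-1$ divides $L$,
\item some power of $A$ is diagonalizable over $\Q$.
\end{enumerate}
\end{theorem}

Both directions are proved by induction on the dimension, so we state the two lemmas for an arbitrary vector space. In the first one we pass from a function to its jumps, as in the theory of Hadwiger invariants of polytopes. It is essential that $\Lambda$ need not have full rank.

\begin{lemma}\label{obstruction}
Let $H$ be a real vector space of dimension $r\ge1$. Let $\Lambda\subset H$ be a discrete subgroup, and let $B$ be an expansive linear map of $H$ with $B\Lambda\subset\Lambda$. Suppose that $G$ is polytopal and that $J=\Per_\Lambda G$ satisfies
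\[
J\ne0\qquad\text{and}\qquad\cL J=J.
\]
Then, for some $p\in\N$, the space $H$ is spanned by eigenvectors of $B^p$ which belong to $\Lambda$.
\end{lemma}

\begin{proof}
The hypotheses remain true if $B$ is replaced by a power. We first claim that
\begin{equation}\label{noinv}
\parbox{0.8\textwidth}{$J$ is not invariant under translations by any nonzero $B$-invariant subspace $H'$ which is spanned by elements of $\Lambda$.}
\end{equation}
Suppose otherwise, and let $\Lambda'=\Lambda\cap H'$. Since $BH'=H'$, we have $\Lambda'\cap B^n\Lambda=B^n\Lambda'$. So $\Lambda'/B^n\Lambda'$ is a subgroup of $\Lambda/B^n\Lambda$, and its order is $N_n=|\det(B|_{H'})|^n$. The terms of the sum
\[
J(\xi)=\sum_{k\in\Lambda/B^n\Lambda}J(B^{-n}(\xi+k))
\]
are integers which are constant on the cosets of this subgroup. Thus $N_n$ divides every value of $J$. Since $J$ is bounded and $N_n\to\infty$, we get $J=0$. This proves \eqref{noinv}.

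Let $r=1$. If $\Lambda=\{0\}$, then $J$ is integrable and $J=J\circ B^{-1}$, which forces $J=0$. Hence $\Lambda\ne\{0\}$, and the conclusion holds.

Let $r\ge2$. For every linear hyperplane $H'$ choose a vector $w\notin H'$. For an affine hyperplane $Y$ parallel to $H'$ define the jump
\[
J_Y(y)=\lim_{t\to0^+}\big(J(y+tw)-J(y-tw)\big)\qquad\text{for a.e. }y\in Y.
\]
Write $G$ as a combination of indicator functions of polytopes. Then $J_Y$ is an integer combination of the indicator functions of those $\Lambda$-translates of their facets which lie in $Y$. The translations which move a given facet into $Y$, if there are any, form a coset of $\Lambda'=\Lambda\cap H'$. Hence $J_Y$ is the $\Lambda'$-periodization of a polytopal function on $Y$. Call $Y$ \emph{active} if $J_Y\ne0$. The active hyperplanes form finitely many classes $[Y]$ modulo $\Lambda$.

Taking jumps in $J=\cL J$ gives
\begin{equation}\label{jump}
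J_Y(y)=\pm\sum_{k\in\Lambda/B\Lambda}J_{B^{-1}(Y+k)}(B^{-1}(y+k)).
\end{equation}
So every active class is the image of an active class under the map $[Y]\mapsto[BY]$. By finiteness, this map permutes the active classes. Replacing $B$ by a power, we may assume that it fixes each of them. We may also assume that $B$ acts on $H/H'$ as a positive number whenever $H'$ is the direction of an active hyperplane. Then the sign in \eqref{jump} is $+$ for active $Y$.

Fix an active $Y$ with direction $H'$, and let $k_0\in\Lambda$ satisfy $BY=Y+k_0$. If $B^{-1}(Y+k)$ is active, then its class is fixed, so it equals $[Y]$. This means that $k\in k_0+\Lambda'+B\Lambda$. Since $\Lambda'\cap B\Lambda=B\Lambda'$, the formula \eqref{jump} reduces to
\[
J_Y(y)=\sum_{k\in\Lambda'/B\Lambda'}J_Y(B^{-1}(y+k_0+k)).
\]
Let $y_0$ be the fixed point of the contraction $y\mapsto B^{-1}(y+k_0)$ of $Y$. The function $\xi\mapsto J_Y(y_0+\xi)$ satisfies the hypotheses of the lemma for $H'$, $\Lambda'$, and $B|_{H'}$. By induction, $H'$ is spanned by elements of $\Lambda$ which are eigenvectors of a power of $B$.

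If there are active hyperplanes with two different directions $H'$ and $H''$, then $H=H'+H''$, and we are done. If there is exactly one direction $H'$, then $J$ has no jumps along almost every line parallel to a given vector of $H'$. So $J$ is invariant under translations by $H'$, contrary to \eqref{noinv}. If there are no active hyperplanes, then $J$ is a nonzero constant. Since $G$ has compact support, $\Lambda$ must span $H$, and again we contradict \eqref{noinv}.
\end{proof}

\begin{lemma}\label{signed}
Let $\Lambda$ be a full rank lattice in a space $H$ of dimension $r\ge1$, and let $B$ be expansive with $B\Lambda\subset\Lambda$. Suppose that $H$ has a basis consisting of eigenvectors of $B$ which belong to $\Lambda$ and have positive eigenvalues. Then there is a polytopal function $F$ such that
\[
\Per_\Lambda(F\circ B^{-1}-F)=1.
\]
\end{lemma}

\begin{proof}
The eigenvalues are integers greater than $1$. If $r=1$, we may take $\Lambda=\Z$ and $B=b$, and then $F=\one_{[0,1/(b-1)]}$ works.

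Let $r\ge2$, and let $\cI$ be the group of all functions $\cL f-f$, where $f$ is $\Lambda$-periodic and polytopal. By \eqref{LPer} we need to show that $1\in\cI$. Note that $\cI$ contains $\cL^pf-f$ for every $p\in\N$.

Let $V$ be the span of the first $r-1$ basis vectors, and let $\Lambda_V=\Lambda\cap V$. Write the points of $H$ as $v+te$, where $v\in V$ and $e$ is a positive multiple of the last basis vector. We normalize $e$ so that the $t$-coordinates of the points of $\Lambda$ form the group $\Z$. Then $Ne\in\Lambda$ for some $N\in\N$. Let $Be=be$ and $a=\det(B|_V)$. Thus $\cL1=ab$, and so $ab-1\in\cI$.

For polytopal functions $G$ on $V$ and $\mu$ on $\R$ put $(G\otimes\mu)(v+te)=G(v)\mu(t)$. Summing first over $\Lambda_V$, respectively over $\Z Ne$, we obtain two rules:
\begin{align}
\Per_{\Lambda_V}G\text{ is a constant }m&\implies\Per_\Lambda(G\otimes\mu)(v+te)=m\Per_\Z\mu(t),\label{rule1}\\
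\Per_{N\Z}\mu=0&\implies\Per_\Lambda(G\otimes\mu)=0.\label{rule2}
\end{align}

Choose $s,p\in\N$ such that $b^{s+p}\equiv b^s$ modulo $N(ab-1)$, and set
\[
y=\frac{b^s}{ab-1},\qquad\mu=a\one_{[0,by]}-\one_{[0,y]}-\one_{[0,b^s]}.
\]
Then $\int\mu=0$. For each $z\in\{by,y,b^s\}$ we have $(b^p-1)z\in N\Z$. So the $N\Z$-periodization of $\one_{[0,b^pz]}-\one_{[0,z]}$ is the constant $(b^p-1)z/N$. Consequently,
\begin{equation}\label{mu}
\Per_{N\Z}\big(\mu(b^{-p}\,\cdot)-\mu\big)=\frac{b^p-1}{N}\int\mu=0.
\end{equation}
By the inductive hypothesis for $B^p|_V$, there is a polytopal $G$ with $\Per_{\Lambda_V}(G\circ B^{-p}-G)=1$. Using \eqref{LPer}, then \eqref{rule2} with \eqref{mu}, and then \eqref{rule1}, we get
\[
(\cL^p-1)\Per_\Lambda(G\otimes\mu)=\Per_\Lambda\big((G\circ B^{-p}-G)\otimes\mu\big)=\Per_\Z\mu(t).
\]

Next, let $Q$ be the indicator function of a fundamental parallelepiped of $\Lambda_V$. Then $\Per_{\Lambda_V}Q=1$ and $\Per_{\Lambda_V}(Q\circ B^{-1})=a$. By \eqref{rule1},
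\[
(\cL-1)\Per_\Lambda(Q\otimes\one_{[0,y]})=\Per_\Z\big(a\one_{[0,by]}-\one_{[0,y]}\big)(t)=\Per_\Z\mu(t)+b^s.
\]
Subtracting the last two identities gives $b^s\in\cI$. Since $b^s$ and $ab-1$ are relatively prime, $1\in\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
Suppose that $D$ is a solution and that $(i)$ fails. Then $J=(q-1)D-L$ is a nonzero periodic polytopal function, and
\[
\cL J=(q-1)(D+L)-qL=J.
\]
By Lemma \ref{obstruction}, a power of $B$ has a basis of integer eigenvectors. This gives $(ii)$.

Conversely, if $(i)$ holds, then the constant $L/(q-1)$ is a solution. If $(ii)$ holds, then an even power $B^p$ satisfies the hypotheses of Lemma \ref{signed}. So there is a periodic polytopal $f$ with $\cL^pf=f+1$, and $D=L\sum_{j=0}^{p-1}\cL^jf$ is a solution.
\end{proof}

\section{Construction of simple wavelet sets}

We now pass from solutions of \eqref{cons} to sets. The selection rule in the next proof is adapted from \cite[Theorem 4.5]{BJ}.

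\begin{theorem}\label{greedy}
Let $L\in\N$. There is a simple wavelet set of order $L$ which is disjoint from a neighborhood of $0$ if and only if there are a periodic polytopal function $D\ge0$ and a bounded neighborhood $T$ of $0$ such that:
\begin{enumerate}[(i)]
\item $\cL D=D+L$,
\item $T+\Z^d=\R^d$,
\item $D\ge1$ on $B^{-j}T$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given such a wavelet set $W$, let $\Omega$ and $D$ be as in Proposition \ref{dimfun}. The sets $B^jW$, $j\ge0$, all miss some ball centered at $0$, so $\Omega$ is a neighborhood of $0$. The set $T=B\Omega$ contains $W$, and $B^{-j}T\subset\Omega$ for $j\ge1$. This proves $(i)$--$(iii)$.

Conversely, let $D$ and $T$ be given. We construct increasing polytopal sets $\Omega_0,\Omega_1,\ldots$ such that
\begin{equation}\label{inv}
\Omega_n\subset B\Omega_n\qquad\text{and}\qquad D_n:=\Per\one_{\Omega_n}\le D.
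\end{equation}
Let $\Omega_0=\bigcup_{j\ge0}B^{-j}K$, where $K$ is a cube centered at $0$. This is a finite union. We take $K$ so small that $\Omega_0\subset B^{-1}T\cap(-\frac12,\frac12)^d$. Then \eqref{inv} holds for $n=0$ by $(iii)$.

Enumerate $\Z^d$ as $\{k_1,k_2,\ldots\}$, and suppose that $\Omega_n$ has been defined. For $\xi\in[0,1)^d$, the coset $\xi+\Z^d$ contains $D_n(\xi)$ points of $\Omega_n$ and, by \eqref{LPer}, $\cL D_n(\xi)$ points of $B\Omega_n$. We go through $\xi+k_1,\xi+k_2,\ldots$ and adjoin to $\Omega_n$ those points which lie in $B\Omega_n\setminus\Omega_n$. We stop when the coset holds $D(\xi)$ points or when no candidates remain. Call the resulting set $\Omega_{n+1}$.

The unit cube splits into finitely many polytopes on each of which $D$ and all of the functions $\one_{\Omega_n}(\cdot+k)$ and $\one_{B\Omega_n}(\cdot+k)$ are constant. Hence $\Omega_{n+1}$ is polytopal. Moreover, $\Omega_{n+1}\subset B\Omega_n\subset B\Omega_{n+1}$ and
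\begin{equation}\label{rec}
D_{n+1}=\min(D,\cL D_n).
\end{equation}
Thus \eqref{inv} holds for $n+1$.

Choose $r\in\N$ with $B^{-r}T\subset\Omega_0$. Since $\cL D_i(B\eta)\ge D_i(\eta)$, it follows by induction from $(iii)$ and \eqref{rec} that $D_i\ge1$ on $B^{i-r}T$ for $0\le i\le r-1$. Hence $\cL D_{r-1}\ge1$ on $T$, and by $(ii)$ everywhere. Therefore,
\begin{equation}\label{atleast}
D_n\ge\min(D,1)\qquad\text{for all }n\ge r.
\end{equation}

Let $M=\max D$. We claim that $D_n=D$ for $n=r+(M+1)^2$. We regard our functions as functions on $\R^d/\Z^d$. We discard a null set, invariant under taking images and preimages by $B$, off which all of the above relations hold pointwise. Suppose that $n>r$ and $D_n(x)<D(x)$. By \eqref{rec} and $(i)$,
\[
\sum_{By=x}D_{n-1}(y)=D_n(x)<D(x)+L=\sum_{By=x}D(y).
\]
So some preimage $y$ of $x$ satisfies $D_{n-1}(y)<D(y)$. If $D$ is positive at another preimage of $x$, then so is $D_{n-1}$ by \eqref{atleast}, and hence $D_{n-1}(y)<D_n(x)$. Otherwise $D$ and $D_{n-1}$ vanish at all other preimages, and hence $D_{n-1}(y)=D_n(x)$ and $D(y)=D(x)+L$. In both cases
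\[
\big(D_{n-1}(y),-D(y)\big)<\big(D_n(x),-D(x)\big)
\]
in the lexicographic order. Repeating the argument until the index reaches $r$, we obtain $n-r+1$ distinct pairs. There are only $(M+1)^2$ possible pairs, so $n-r<(M+1)^2$. This proves the claim.

For $n=r+(M+1)^2$ let $W=B\Omega_n\setminus\Omega_n$. This set is polytopal and disjoint from $K$. It tiles by dilations by \eqref{annulus}, and $\Per\one_W=\cL D-D=L$. For $l=1,\dots,L$, let $W_l$ consist of the $l$-th point of $W$ in each coset, in the order used above. The sets $W_l$ are polytopal and $\Per\one_{W_l}=1$.
\end{proof}

Next we treat matrices with a scalar power. We need Stein's theorem \cite{St} that a notched cube tiles by a lattice. We include the short Fourier proof, which is due to Kolountzakis \cite{Ko}.

\begin{lemma}\label{stein}
Let $c>1$. Let $\Sigma$ be the cyclic shift, $\Sigma e_j=e_{j+1}$ with indices modulo $d$, and let $R=(cI-\Sigma)^{-1}[0,1]^d$. Then $R\subset cR$ and $\Per\one_{cR\setminus R}=1$.
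\end{lemma}

\begin{proof}
We need to show that $[0,c]^d\setminus[0,1]^d$ tiles by the lattice $(cI-\Sigma)\Z^d$. The measure of this set and the covolume of the lattice both equal $c^d-1$. So it suffices to show that the Fourier transforms of $\one_{[0,c]^d}$ and $\one_{[0,1]^d}$ agree at every nonzero point $z$ of the dual lattice. Such a point satisfies $cz_j-z_{j+1}\in\Z$ for all $j$. If no $z_j$ vanishes, then
\[
\prod_{j=1}^d\frac{1-e^{-2\pi icz_j}}{2\pi iz_j}=\prod_{j=1}^d\frac{1-e^{-2\pi iz_j}}{2\pi iz_j},
\]
as required. Otherwise there are $j$ and $l$ such that $z_j\ne0=z_{j+1}$ and $z_l=0\ne z_{l+1}$. Then $cz_j$ and $z_{l+1}$ are nonzero integers, and both transforms vanish at $z$.
\end{proof}

Merrill \cite{M3} starts from a notched parallelepiped $T\setminus P$ and translates out a central copy of $T$. Her condition on singular values serves to keep this copy inside $T$. We avoid that condition by replacing $B^{-1}$ with its first return map to $T$.

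\begin{theorem}\label{scalar}
Let $A$ be an expansive matrix with rational entries which has a scalar power. Then $A$ has a simple wavelet set which is disjoint from a neighborhood of $0$.
\end{theorem}

\begin{proof}
Let $C=[-\frac12,\frac12]^d$. The norm attains its maximum on $C$ at a vertex $v$. After changing the signs of some coordinates we may assume that $v=(-\frac12,\dots,-\frac12)$. Choose $m\in\N$ with $B^{-m}(2C)\subset\frac12C$. Choose $N\in\N$ such that $NB^{-i}$ is an integer matrix for $i=1,\dots,m$.

There are arbitrarily large $n$ for which $B^n=cI$ with $c>1$. For such $n$ let $R$ be as in Lemma \ref{stein}, let $k$ be a point of $N\Z^d$ nearest to $(c-1)v$, and set
\[
u=\frac{k}{c-1},\qquad T=u+cR,\qquad P=u+R.
\]
Then
\begin{equation}\label{notch}
P\subset T,\qquad\Per\one_{T\setminus P}=1,\qquad P=B^{-n}(T+k).
\end{equation}
As $n\to\infty$, we have $u\to v$ and $c(cI-\Sigma)^{-1}\to I$. So $T$ tends to $C$ and $P$ shrinks to $v$. We fix $n$ so large that
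\begin{equation}\label{large}
\tfrac12C\subset T\subset2C\qquad\text{and}\qquad\theta\max_{\xi\in T}\|\xi\|<\min_{\xi\in P}\|\xi\|.
\end{equation}

Since $B^{-m}T\subset T$, the set $\Omega=\bigcup_{j\ge1}B^{-j}T$ is a finite union, and $B\Omega=T\cup\Omega$. By \eqref{annulus}, the polytopal set $U=T\setminus\Omega$ satisfies $\Dil\one_U=1$. By \eqref{large} we have $P\subset U$.

Let $T_i$ be the set of $\xi\in T$ for which $i$ is the least positive integer with $B^{-i}\xi\in T$. The sets $T_1,\dots,T_m$ are polytopal and partition $T$. A point $\eta\in T$ belongs to $B^{-i}T_i$ exactly when $i$ is the least positive integer with $B^i\eta\in T$. Hence the sets $B^{-i}T_i$ partition $T\cap\Omega=T\setminus U$. Define
\[
w=\one_{U\setminus P}+\sum_{i=1}^m\one_{B^{-i}(T_i+k)}.
\]
Since $B^{-i}k\in\Z^d$ for $i=1,\dots,m$, by \eqref{notch} we have
\[
\Per w=\Per(\one_{U\setminus P}+\one_{T\setminus U})=\Per\one_{T\setminus P}=1.
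\]
Replacing each $B^{-i}(T_i+k)$ by its dilate $B^{-n}(T_i+k)$ and using \eqref{notch} again, we have
\[
\Dil w=\Dil(\one_{U\setminus P}+\one_P)=1.
\]
Thus $w$ is the indicator function of a simple wavelet set. It vanishes near $0$, because $\Omega$ is a neighborhood of $0$ and $0\notin cP=T+k$.
\end{proof}

We can now describe the orders of simple wavelet sets for integer dilations.

\begin{theorem}\label{main}
Let $A$ be an expansive integer matrix and $q=|\det A|$. Then $\cO(A)$ contains all positive multiples of $q-1$. Moreover:
\begin{enumerate}[(i)]
\item if a power of $A$ is scalar, then $\cO(A)=\N$,
\item if a power of $A$ is diagonalizable over $\Q$, then $\N\setminus\cO(A)$ is finite,
\item if no power of $A$ is diagonalizable over $\Q$, then $\cO(A)=(q-1)\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every periodic polytopal solution $D\ge1$ of \eqref{cons} satisfies the conditions of Theorem \ref{greedy} with $T=[-\frac12,\frac12]^d$. Taking constant solutions, we get $(q-1)\N\subset\cO(A)$. Part $(iii)$ now follows from Proposition \ref{dimfun} and Theorem \ref{solve}.

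In case $(i)$, Theorem \ref{scalar} and the necessity part of Theorem \ref{greedy} give a pair $(D,T)$ for the order $1$. Then $(LD,T)$ satisfies the conditions of Theorem \ref{greedy} for the order $L$.

In case $(ii)$, Theorem \ref{solve} gives a periodic polytopal $f$ with $\cL f=f+1$. Write $L=l+m(q-1)$ with $0\le l<q-1$. Then $D=lf+m$ solves \eqref{cons}, and $D\ge1$ as soon as $m>(q-1)\max|f|$.
\end{proof}

We close with the cases in which Theorem \ref{main} confirms Conjecture \ref{conj}.

\begin{corollary}\label{cor}
Let $A$ be an expansive integer matrix. Suppose that its characteristic polynomial is irreducible over $\Q$, or that all of its eigenvalues have the same modulus. Then $A$ has a simple wavelet set if and only if $|\det A|=2$ or some power of $A$ is scalar. In particular, this equivalence holds for all expansive integer $2\times2$ matrices, except possibly those with two integer eigenvalues of different moduli.
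\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that $1\in\cO(A)$ and $q\ge3$. By Theorem \ref{main}$(iii)$, some power $A^p$ is diagonalizable over $\Q$. If the characteristic polynomial is irreducible, then the eigenvalues of $A$ are Galois conjugates. Their $p$-th powers are rational and hence equal, so $A^p$ is scalar. If the eigenvalues have the same modulus, then $A^{2p}$ is scalar. Finally, a $2\times2$ integer matrix with reducible characteristic polynomial has integer eigenvalues.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} L. W. Baggett, H. A. Medina, and K. D. Merrill, \emph{Generalized multi-resolution analyses and a construction procedure for all wavelet sets in $\R^n$}, J. Fourier Anal. Appl. 5 (1999).

\bibitem{BSu} J. J. Benedetto and S. Sumetkijakan, \emph{Tight frames and geometric properties of wavelet sets}, Adv. Comput. Math. 24 (2006).

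\bibitem{BJ} M. Bownik and Q. Jahan, \emph{Wavelets on compact abelian groups}, arXiv preprint, March 2019.

\bibitem{BRS} M. Bownik, Z. Rzeszotnik, and D. Speegle, \emph{A characterization of dimension functions of wavelets}, Appl. Comput. Harmon. Anal. 10 (2001).

\bibitem{BS} M. Bownik and D. Speegle, \emph{Simultaneous dilation and translation tilings of $\R^n$}, arXiv:2109.10323.

\bibitem{DLS} X. Dai, D. R. Larson, and D. M. Speegle, \emph{Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. 3 (1997).

\bibitem{GY} J.-P. Gabardo and X. Yu, \emph{Construction of wavelet sets with certain self-similarity properties}, J. Geom. Anal. 14 (2004).

\bibitem{Ko} M. N. Kolountzakis, \emph{Lattice tilings by cubes: whole, notched and extended}, Electron. J. Combin. 5 (1998).

\bibitem{M1} K. D. Merrill, \emph{Simple wavelet sets for scalar dilations in $\R^2$}, in: Representations, Wavelets, and Frames, Birkh\"auser, 2008.

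\bibitem{M2} K. D. Merrill, \emph{Simple wavelet sets for matrix dilations in $\R^2$}, Numer. Funct. Anal. Optim. 33 (2012).

\bibitem{M3} K. D. Merrill, \emph{Simple wavelet sets in $\R^n$}, J. Geom. Anal. 25 (2015).

\bibitem{SW} P. M. Soardi and D. Weiland, \emph{Single wavelets in $n$-dimensions}, J. Fourier Anal. Appl. 4 (1998).

\bibitem{St} S. Stein, \emph{The notched cube tiles $\R^n$}, Discrete Math. 80 (1990).

\end{thebibliography}

\end{document}
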